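\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Salem Numbers and Traces of Torus Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Reschke's classification of two-dimensional complex tori by the entropies of their automorphisms. The main step obtains complex multiplication directly, as the trace of a power of the automorphism.
\end{abstract}

\section{Overview}

Automorphisms of two-dimensional complex tori were studied by Fujiki \cite{Fuj} and by Ghys and Verjovsky \cite{GV}, and their entropies by McMullen \cite{Mc}. Reschke determined which entropies occur \cite{Re1}, and then which kinds of tori carry each of them \cite{Re2}. Dang and Herrig \cite{DH} have since treated related questions for simple abelian varieties by means of endomorphism algebras. Here we derive the two main theorems of \cite{Re2} from linear algebra on the lattice.

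A Salem number is a real algebraic integer \(\lambda>1\) whose conjugates are \(\lambda\), \(\lambda^{-1}\), and possibly some numbers of modulus one. Say that a two-dimensional complex torus \emph{realizes} \(\lambda\) if it has a biholomorphic automorphism with topological entropy \(\log(\lambda)\). Throughout, \(S(t)\) is the minimal polynomial of \(\lambda\), and \(q=\lambda+\lambda^{-1}\).

\begin{theorem}[Reschke]\label{main}
Let \(\lambda\) be a Salem number realized by some two-dimensional complex torus.
\begin{itemize}
\item[1)] If \(\lambda\) has degree six, no torus realizing it is projective.
\item[2)] If \(\lambda\) has degree four, it is realized both by an abelian surface and by a non-projective torus.
\item[3)] If \(\lambda\) has degree two, every torus realizing it is projective.
\begin{itemize}
\item[a)] When \(q+2\) or \(q-2\) is the square of an integer, \(\lambda\) is realized both by a simple abelian surface and by a product of isogenous elliptic curves.
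\item[b)] When neither is, every torus realizing \(\lambda\) is isomorphic to a product of isogenous elliptic curves with complex multiplication.
\end{itemize}
\end{itemize}
\end{theorem}
\noindent (The proof is in \S 3.2.)

The only earlier proof we know is that of \cite{Re2}, where the deepest case is (3b). That proof lists the possible cyclotomic factors of the characteristic polynomial on \(H^2\), and eliminates some by using the square conditions of \cite{Re1} on its values at \(\pm1\). It then deduces that the Picard rank is four, and applies the structure theorem of Shioda and Mitani \cite{SM}.

None of these steps is needed. If a \(2\times2\) matrix \(G\) of determinant \(\pm1\) preserves a lattice, then \(G\pm G^{-1}\) is a \emph{scalar} mapping the lattice into itself. For a suitable power \(G\) of the automorphism, this scalar can be real only in case (3a). When it is not real, division with remainder splits the lattice. The same argument supplies the abelian surface in (2).

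We keep from \cite{Re2} the eigenvalue computation, the operation of reorientation, and the lattices used for (3a), whose simplicity we check by a shorter argument. We also keep the idea of its projectivity test, with Riemann's criterion in place of the intersection theory of K\"ahler surfaces. Everything taken from \cite{Re2} is proved below.

\begin{theorem}[Reschke]\label{finite}
Let \(\lambda\) be a Salem number for which neither \(q+2\) nor \(q-2\) is the square of an integer. Then, up to isomorphism, only finitely many two-dimensional complex tori realize \(\lambda\).
\end{theorem}
\noindent (The proof is in \S 5.)

In \cite{Re2} this is deduced from the Latimer--MacDuffee correspondence and the finiteness of the set of ideal classes of an order. We instead apply Minkowski's classical argument for that finiteness to the lattice itself.

\section{Entropy and Projectivity on Complex Tori}

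Let \(X=\C^2/\Lambda\). Every automorphism of \(X\) is induced by an affine map \(z\mapsto Fz+b\), with \(F\in\GL_2(\C)\) and \(F\Lambda=\Lambda\) (\cite{BL}, \S 1.2). We use the following standard results.
\begin{itemize}
\item \emph{The entropy formula} (\cite{Wal}, Chapter 8). The entropy of an affine automorphism of a real torus is the sum of \(\log|\gamma|\) over the eigenvalues \(\gamma\) of its linear part with \(|\gamma|>1\), counted with multiplicity.
\item \emph{Riemann's criterion} (\cite{GH}, \S 2.6). The torus \(X\) is projective if and only if it has a Riemann form. This is an alternating form \(i\sum h_{jk}\,dz_j\wedge d\overline{z_k}\), with \((h_{jk})\) a positive definite Hermitian matrix, that takes rational values on \(\Lambda\times\Lambda\).
\item \emph{Kronecker's theorem} \cite{Kro}. If all roots of a monic polynomial in \(\Z[t]\) have modulus one, then they are roots of unity.
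\end{itemize}

\subsection{Eigenvalues on Alternating Forms}

Suppose that \(X\) realizes \(\lambda\), and let \(F\) be the linear part of an automorphism with entropy \(\log(\lambda)\). Let \(\gamma_1,\gamma_2\) be its eigenvalues, with \(|\gamma_1|\geq|\gamma_2|\). Since \(F\Lambda=\Lambda\), we have \(|\gamma_1\gamma_2|=1\). By the entropy formula, in suitable coordinates,
\begin{equation}\label{diag}
F=\diag(\gamma_1,\gamma_2),\qquad |\gamma_1|^2=\lambda,\qquad |\gamma_2|^2=\lambda^{-1}.
\end{equation}
Conversely, any lattice preserved by such a matrix gives a torus realizing \(\lambda\). Put
\[\delta=\gamma_1\gamma_2,\qquad \varepsilon=\gamma_1\overline{\gamma_2};\]
both have modulus one. We keep this notation for the rest of the paper.

Pullback by \(F\) acts on the six-dimensional space of alternating \(\R\)-bilinear forms on \(\C^2\). A basis of \(\Lambda\) gives a basis of this space in which \(F^*\) is an integer matrix. Over \(\C\), the forms
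\[dz_1\wedge d\overline{z_1},\quad dz_2\wedge d\overline{z_2},\quad dz_1\wedge d\overline{z_2},\quad dz_2\wedge d\overline{z_1},\quad dz_1\wedge dz_2,\quad d\overline{z_1}\wedge d\overline{z_2}\]
are an eigenbasis, with eigenvalues \(\lambda,\lambda^{-1},\varepsilon,\overline\varepsilon,\delta,\overline\delta\). So \(S(t)\) divides the characteristic polynomial \(Q(t)\in\Z[t]\) of \(F^*\), and by Kronecker's theorem the roots of \(Q(t)/S(t)\) are roots of unity.

\subsection{Riemann Forms}

The next proposition is an explicit version, for tori, of part of Theorem 2.2 in \cite{Re2}.

\begin{proposition}\label{proj}
Suppose that \(X\) realizes \(\lambda\).
\begin{itemize}
\item[1)] If \(X\) is projective, then every root of \(S(t)\) lies in \(\{\lambda,\lambda^{-1},\varepsilon,\overline\varepsilon\}\).
\item[2)] If \(\lambda\) has degree two, then \(X\) is projective.
\end{itemize}
\end{proposition}

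\emph{Proof:} (1) Let \(\theta\) be a Riemann form, and let \(g(t)\) be the monic polynomial of least degree with \(g(F^*)\theta=0\). The forms \((F^*)^k\theta\) are rational on \(\Lambda\), so \(g(t)\in\Q[t]\). The roots of \(g(t)\) are the eigenvalues that occur in the expansion of \(\theta\) in the eigenbasis. They lie in \(\{\lambda,\lambda^{-1},\varepsilon,\overline\varepsilon\}\), and they include \(\lambda\) because \(h_{11}>0\). So \(S(t)\) divides \(g(t)\).

(2) The kernel of \(S(F^*)\) on real forms consists of the forms
\[i\,(a\,dz_1\wedge d\overline{z_1}+b\,dz_2\wedge d\overline{z_2}),\qquad a,b\in\R.\]
Rational points are dense in the kernel of an integer matrix. So one of these forms is rational on \(\Lambda\) and has \(a,b>0\). \(\Box\)

\section{Products of Elliptic Curves from Traces}

\subsection{Multipliers of Lattices}

\begin{definition}
A \emph{multiplier} of a lattice \(\Lambda\subseteq\C^2\) is a scalar \(\omega\in\C\) with \(\omega\Lambda\subseteq\Lambda\).
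\end{definition}

A real multiplier is an integer, as one sees by applying it to a primitive vector.

\begin{proposition}\label{trace}
Suppose that \(X=\C^2/\Lambda\) realizes \(\lambda\) and that \(\delta\) is a root of unity. Then \(\Lambda\) has a non-real multiplier, or else one of \(q\pm2\) is the square of an integer.
\end{proposition}

\emph{Proof:} Let \(m\geq1\) be least such that \(\eta=\delta^m\) is \(1\) or \(-1\), and put \(s=\gamma_1^m+\gamma_2^m\). Then
\[F^m+\eta F^{-m}=sI,\]
so \(s\) is a multiplier. Suppose that \(s\) is real, and hence an integer. The roots \(\gamma_1^m,\gamma_2^m\) of \(t^2-st+\eta\) have different moduli, so they are real. Thus, with \(\rho=\sqrt\lambda\), the number \(\rho^m=\pm\gamma_1^m\) is a root of \(t^2\mp st+\eta\). Every conjugate \(\rho'\) of \(\rho\) therefore satisfies
\[(\rho')^m=\rho^m\qquad\text{or}\qquad(\rho')^m=\eta\rho^{-m}.\]
In particular \((\rho')^2\) is a root of \(S(t)\) off the unit circle. So it equals \(\lambda^{\pm1}\), and \(\rho'\) is real.

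The second alternative holds for some \(\rho'\), because \(\lambda^{-1}\) is conjugate to \(\lambda\). If \(m\) were even, its minimality would give \(\eta=-1\), and an even power of this real number would be negative. So \(m\) is odd, and the conjugates of the algebraic integer \(\rho\) are exactly \(\rho\) and \(\eta\rho^{-1}\). Their sum is an integer with square \(q+2\eta\). \(\Box\)

\begin{proposition}\label{split}
If a lattice \(\Lambda\subseteq\C^2\) has a non-real multiplier \(\omega\), then \(\C^2/\Lambda\) is isomorphic to a product of isogenous elliptic curves with complex multiplication.
\end{proposition}

\emph{Proof:} For non-zero \(v\in\Lambda\), the group \(\Lambda\cap\C v\) contains \(v\) and \(\omega v\). It is thus a direct summand of \(\Lambda\) of rank two, stable under \(\omega\). In particular \(\omega^2\in\Z+\Z\omega\).

Choose \(v\in\Lambda\) and \(\phi\in\Hom(\Lambda,\Z)\) with \(\phi(v)=0\) so that \(d=\phi(\omega v)\) is positive and as small as possible. Then \(v\) is primitive, so \(L=\Lambda\cap\C v\) has a basis \(v,w\) with \(\omega v=av+bw\) and \(b>0\). We use the minimality of \(d\) once in each variable.
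\begin{itemize}
\item Some \(\psi\in\Hom(\Lambda,\Z)\) has \(\psi(v)=0\) and \(\psi(w)=1\). So \(b=\psi(\omega v)\geq d=b\,\phi(w)>0\), which gives \(\phi(w)=1\).
\item The least positive element of the group \(\{\phi(\omega x):x\in\ker\phi\}\) is \(d\), so this group is \(d\Z\).
\end{itemize}
Hence any element of \(\Lambda\) is moved into \(\ker\phi\) by subtracting a unique multiple of \(w\), and then into
\[M=\{x\in\Lambda:\phi(x)=\phi(\omega x)=0\}\]
by subtracting a unique multiple of \(v\). That is, \(\Lambda=L\oplus M\).

Since \(\omega^2\in\Z+\Z\omega\), the rank-two group \(M\) is stable under \(\omega\), so its real span is a complex line. Therefore \(\C^2/\Lambda\cong(\C L/L)\times(\C M/M)\). Both factors have multiplication by \(\omega\) and are isogenous to \(\C/\Z[\omega]\). \(\Box\)

\begin{remark}
The statement of Proposition \ref{split} is known. It follows from \cite{SM}, or from the theorem of Borevich and Faddeev \cite{BF} on modules over quadratic orders, as used in \cite{PZ}. Minimizing a matrix entry is the device behind the Smith normal form, and Laffey and Reams \cite{LR} give a related reduction for integral similarity.
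\end{remark}

\subsection{Proof of Theorem \ref{main}}

\emph{Proof of Theorem \ref{main}:} Let \(X=\C^2/\Lambda\) be any torus realizing \(\lambda\), with \(F\) as in (\ref{diag}).

If \(\lambda\) has degree six, then \(X\) is non-projective by Proposition \ref{proj}(1).

If \(\lambda\) has degree four, then one of the pairs \(\delta,\overline\delta\) and \(\varepsilon,\overline\varepsilon\) consists of roots of \(S(t)\), and the other consists of roots of unity. The real-linear map \((z_1,z_2)\mapsto(z_1,\overline{z_2})\) carries \(\Lambda\) to a lattice preserved by \(\diag(\gamma_1,\overline{\gamma_2})\). This is Reschke's reorientation. It gives a second torus realizing \(\lambda\), with \(\delta\) and \(\varepsilon\) exchanged. On one of the two tori \(\varepsilon\) is a root of unity, hence not a root of \(S(t)\), and that torus is non-projective by Proposition \ref{proj}(1). On the other, \(\delta\) is a root of unity. Since \(q\) is irrational, Propositions \ref{trace} and \ref{split} show that this torus is a product of elliptic curves, hence projective.

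If \(\lambda\) has degree two, then \(X\) is projective by Proposition \ref{proj}(2). Moreover \(\delta\) is a root of \(Q(t)/S(t)\), hence a root of unity, so Propositions \ref{trace} and \ref{split} give (3b). The two examples in \S 4 give (3a). \(\Box\)

\section{Examples for Case 3a}

Suppose that \(q+2\eta\) is the square of an integer, where \(\eta=\pm1\), and put \(\rho=\sqrt\lambda\). Then \(\rho+\eta\rho^{-1}\in\Z\), so \(\rho\) is a real quadratic unit with conjugate \(\rho'=\eta\rho^{-1}\). Write \(x\mapsto x'\) for conjugation in \(\Q(\rho)\). The pairs \((x,x')\) with \(x\in\Z[\rho]\) form a lattice in \(\R^2\), so for each real \(c>0\),
\[\Lambda_c=\{(x+iy,\;x'+icy'):x,y\in\Z[\rho]\}\]
is a lattice in \(\C^2\). It is preserved by \(\diag(\rho,\rho')\). Thus \(\C^2/\Lambda_c\) realizes \(\lambda\), and it is projective by Proposition \ref{proj}(2).

For \(c=1\), the lattice has the multiplier \(i\). So the torus is a product of isogenous elliptic curves by Proposition \ref{split}.

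For transcendental \(c\), the torus is simple. Indeed, suppose that \(\kappa\in\C\) carries a non-zero lattice vector to a lattice vector:
\[\kappa\,(x+iy,\;x'+icy')=(u+iv,\;u'+icv').\]
The first coordinate shows that \(\kappa\) is algebraic. The second then gives \(\kappa x'=u'\) and \(\kappa y'=v'\), so \(\kappa\) is real. Hence no complex line meets \(\Lambda_c\) in a group of rank two, and there is no one-dimensional subtorus.

\section{Finiteness for a Fixed Entropy}

We use Minkowski's theorem: a convex subset of \(\R^4\), symmetric about the origin and of volume greater than \(16\), contains a non-zero point of every lattice of covolume one.

\medskip
\emph{Proof of Theorem \ref{finite}:} Let \(\C^2/\Lambda\) realize \(\lambda\), with \(F\) as in (\ref{diag}). The characteristic polynomial of \(F\) on \(\Lambda\) is
\[P(t)=(t-\gamma_1)(t-\overline{\gamma_1})(t-\gamma_2)(t-\overline{\gamma_2})\in\Z[t].\]
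Its coefficients are bounded in terms of \(\lambda\). So there are finitely many possibilities for \(F\), and we may fix one.

Neither \(\gamma_j\) is real. Otherwise it would be an irrational double root of \(P(t)\), making \(P(t)\) the square of \((t-\gamma_1)(t-\gamma_2)\in\Z[t]\). The integer \(\gamma_1+\gamma_2\) would then have square \(q\pm2\). So \(P(t)\) has four distinct roots, and no non-zero real polynomial of degree at most three vanishes at both \(\gamma_1\) and \(\gamma_2\). Thus the vectors \((\gamma_1^k,\gamma_2^k)\), for \(0\leq k\leq3\), generate a lattice \(\Gamma\) that depends only on \(F\).

Scale \(\Lambda\) to have covolume one. By Minkowski's theorem it contains a non-zero \(v=(v_1,v_2)\) with \(|v_1|,|v_2|\leq2\). Neither coordinate is zero, since otherwise \(F^nv\) or \(F^{-n}v\) would tend to zero in \(\Lambda\). Now replace \(\Lambda\) by its image under \(\diag(v_1^{-1},v_2^{-1})\), which commutes with \(F\) and gives an isomorphic torus. The new lattice contains \((1,1)\), and hence \(\Gamma\). Its covolume is \(|v_1v_2|^{-2}\geq1/16\), so the index \(n=[\Lambda:\Gamma]\) is bounded in terms of \(F\). Since \(\Gamma\subseteq\Lambda\subseteq n^{-1}\Gamma\), there are finitely many possibilities for \(\Lambda\). \(\Box\)

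\end{document}
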